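\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\vA}{\mathfrak{A}}
\newcommand{\vD}{\mathfrak{D}}
\newcommand{\vV}{\mathfrak{V}}
\newcommand{\vW}{\mathfrak{W}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\iz}{\mathfrak{z}}
\newcommand{\ik}{\mathfrak{k}}
\newcommand{\is}{\mathfrak{s}}

\begin{document}

\title{Fuchs' problem for varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs' problem asks which groups are unit groups of rings. We determine all varieties of groups that consist entirely of unit groups. The proof has two main steps. First, the Burnside problem has a positive answer for unit groups: if the unit group of a ring is periodic and satisfies a nontrivial law, then it is locally finite. Second, the relatively free group of exponent $4$, class $3$ and rank $d$ is a unit group if and only if $d\le 3$. This decides the case of class $3$, which was left open by Swartz and Werner.
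\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a group {\bf realizable} if it is isomorphic to the unit group $R^\times$ of an associative ring $R$ with identity. The problem of describing these groups goes back to Fuchs (\cite[Problem 72]{F60}), who stated it for commutative rings. It has been solved for cyclic groups (\cite{PS70}), finite groups of odd order (\cite{Dit71}), finite simple groups (\cite{DO14}), indecomposable abelian groups (\cite{CL15}) and dihedral groups (\cite{CL17}), among other families. In each of these, realizability is the exception. Swartz and Werner (\cite{SW20}) found a large family where it is the rule: every finite group of exponent $4$ and nilpotency class at most $2$ is realizable. They also realized many groups of exponent $4$ and class $3$, including all those of order at most $64$, and they found a group of exponent $4$ and class $4$ that is not realizable in characteristic $2$. Their work leaves open whether every finite group of exponent $4$ and class $3$ is realizable.

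In this paper we show that the answer is no. More generally, we determine which sets of group laws force realizability. Recall that a {\bf variety} is the class of all groups satisfying a given set of laws. Let $\vA_n$ be the variety of abelian groups of exponent dividing $n$, and let $\vD$ be the variety of groups of exponent dividing $4$ and class at most $2$. We write $\vee$ for the join of varieties.

A variety of finite exponent may contain infinite finitely generated groups, so we must also decide whether such a group can be realizable. This is the Burnside problem for unit groups. The closest earlier results concern rings whose units satisfy a law. Liu (\cite{Liu00}) proved that an algebraic algebra with this property is locally finite, and we will use his theorem. Lee and Liu (\cite{LL03}) proved that a prime ring with this property, generated by its units, is a domain or a matrix ring over a finite field. Neither result applies directly to our question: a ring generated by periodic units is not evidently algebraic, and units need not lift from its prime quotients. Our answer is parallel to Zelmanov's theorem (\cite{Zel17}) that a periodic residually-$p$ group satisfying a law is locally finite, though it is much more elementary.

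Our main results are collected in the following theorem.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item A periodic realizable group that satisfies a nontrivial law is locally finite. In particular, no infinite finitely generated group of finite exponent is realizable.
\item The free group of rank $d$ in the variety of groups of exponent dividing $4$ and class at most $3$ is realizable if and only if $d\le 3$.
\item The varieties in which every group is realizable are
\[ \vA_{2^am}\quad(0\le a\le 4)\qquad\text{and}\qquad \vD\vee\vA_m, \]
where $m$ is a product of distinct Mersenne primes (possibly $m=1$). Every other variety contains a finitely generated group that is not realizable.
\end{enumerate}
\end{theorem}

No restriction is placed on the size or the characteristic of the rings. The examples in \S 2 supply the realizations needed for item (3), and \S 3 contains some general reductions. We treat periodic groups in \S 4, groups of exponent $4$ and class $3$ in \S 5, and varieties in \S 6.

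\section{Basic Examples}

Throughout, $\C_n$ is the cyclic group of order $n$, $(g,h)=g^{-1}h^{-1}gh$ is a group commutator, and $[x,y]=xy-yx$ is a ring commutator.

\begin{example}[Cyclic groups of prime power order]\label{cyclic}
By \cite{CL15}, a nontrivial cyclic group of prime power order $n$ is realizable if and only if $n=8$, $n$ is a Mersenne prime, or $n+1$ is a Fermat prime. Moreover, a ring with unit group $\C_8$ has characteristic $3$ or $6$.
\end{example}

\begin{example}[Every group in $\vA_{16m}$ is realizable]\label{abelian}
Let $m$ be a product of distinct Mersenne primes. A group in $\vA_{16m}$ is a direct sum of cyclic groups whose orders are $2,4,8,16$ or primes dividing $m$. Each of these is the unit group of a finite field $k$. Any direct sum of copies of $k^\times$ is realizable. For a finite sum use a power of $k$. For a sum indexed by an infinite set $I$, use the ring of functions $I\to k$ that are constant outside a finite set. A finite product of these rings now realizes the given group.
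\end{example}

\begin{example}[Every group in $\vD\vee\vA_m$ is realizable]\label{class2}
With $m$ as above, such a group is the direct product of a group $P\in\vD$ and a group in $\vA_m$, so it suffices to realize $P$. For finite $P$ this is in \cite{SW20}, and finiteness is not needed. The identity $(gh)^4=g^4h^4(h,g)^6$ shows that commutators in $P$ have order at most $2$. Hence the squares generate a central elementary abelian subgroup $Z$. Regard $Z$ and $V=P/Z$ as vector spaces over $\F_2$, choose a totally ordered basis $(v_i)$ of $V$, and lift it to elements $g_i\in P$. Define a bilinear map $\mu\colon V\times V\to Z$ by letting $\mu(v_i,v_j)$ be $(g_i,g_j)$, $g_i^2$ or trivial according as $i>j$, $i=j$ or $i<j$. For $v\in V$, let $g_v$ be the increasing product of the $g_i$ that lifts $v$. Then $g_vg_{v'}=g_{v+v'}\mu(v,v')$. Make $\F_2\oplus V\oplus Z$ into an algebra with $vv'=\mu(v,v')$ and with $Z$ annihilating $V\oplus Z$ on both sides. The map $g_vz\mapsto 1+v+z$ is an isomorphism from $P$ onto its unit group.
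\end{example}

\begin{example}[A periodic realizable group need not be locally finite]
Golod (\cite{Gol64}) constructed a nil $\F_p$-algebra $N$ such that $1+N$ contains an infinite finitely generated group. The unit group of $\F_p\oplus N$ is periodic. Thus the law cannot be omitted from Theorem \ref{main}(1).
\end{example}

\section{Preliminaries}

If $R^\times=G$, then the subring generated by $G$ also has unit group $G$. Units lift modulo any ideal contained in the Jacobson radical. We will use the density theorem and the following standard facts (see \cite{Lam01, Rob96}).
\begin{itemize}
\item A reduced ring is a subdirect product of domains.
\item A division ring whose multiplicative group is periodic is commutative (Jacobson).
\item An extension of a locally finite group by a locally finite group is locally finite, and so is every subgroup of a Cartesian power of a finite group.
\item Groups of exponent dividing $6$ are locally finite (\cite{Hal58}).
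\end{itemize}

The first proposition disposes of characteristic zero.

\begin{proposition}\label{char0}
Let $R$ be a ring whose unit group $G$ is periodic, and let $T$ be the ideal of additive torsion elements. Then $R/T$ embeds in a product of domains of characteristic zero, and the image of $G$ in $R/T$ is locally finite.
\end{proposition}
\begin{proof}
Suppose $x^2\in T$. Then $(mx)^2=0$ for some $m\ge1$. The unit $1+mx$ has finite order $n$, so $nmx=0$ and $x\in T$. Thus $R\otimes\Q$ is reduced, which gives the first assertion.

Let $u\in G$ have order $n$, and let its image in one of these domains have order $\ell$. The units of $\Z[\C_n]$ have finite index in the unit group of the maximal order $\prod_{d\mid n}\Z[\zeta_d]$. The map $\Z[\C_n]\to\Z[\zeta_\ell]$ factors through $\Z[u]\subseteq R$, whose units are periodic. Hence $\Z[\zeta_\ell]^\times$ is periodic, and $\ell\in\{1,2,3,4,6\}$ by Dirichlet's unit theorem. It follows that $u^6$ maps to $\pm1$ in each domain. So the image of $G$ in $R/T$ is a periodic central extension of a group of exponent dividing $6$, and is locally finite.
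\end{proof}

The next proposition extends to periodic groups Ditor's theorem (\cite{Dit71}) that finite realizable groups of odd order are abelian.

\begin{proposition}\label{reduced}
If $R$ is a reduced $\F_p$-algebra whose unit group $G$ is periodic, then $G$ is abelian. Consequently, every periodic realizable group without involutions is abelian.
\end{proposition}
\begin{proof}
It suffices to show that the image $H$ of $G$ in any domain quotient of $R$ is abelian. For $u\in G$ the ring $\F_p[u]$ is finite, so its image in the domain is a finite field. A surjection of finite commutative rings is surjective on units. Hence $1+h\in H\cup\{0\}$ for all $h\in H$. Since $h+h'=h(1+h^{-1}h')$, the set $H\cup\{0\}$ is a division ring, and Jacobson's theorem applies.

If $R^\times$ has no involutions, then $-1=1$. Also $x^2=0$ implies $(1+x)^2=1$, and so $x=0$. Thus $R$ is a reduced $\F_2$-algebra.
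\end{proof}

The following observation is also made in \cite[\S 2]{SW20}.

\begin{proposition}\label{two}
Let $R$ be a finite ring. If $R^\times$ is a $2$-group with no nontrivial abelian direct factor, then $|R|$ is a power of $2$.
\end{proposition}
\begin{proof}
Write $R=R'\times R''$, where $|R'|$ is a power of $2$ and $|R''|$ is odd. Since $R''$ has no nontrivial units of odd order, its radical is zero and it is a product of fields. Its unit group is an abelian direct factor of $R^\times$ and is therefore trivial. So $-1=1$ in $R''$, and $R''=0$.
\end{proof}

\begin{example}[The modular group of order $16$ is not realizable]\label{m16}
Let $M=\langle x,y\mid x^8=y^2=1,\ yxy=x^5\rangle$, and suppose $M=R^\times$ with $R$ generated by $M$. The centralizer of $x$ in $R$ is a subring with unit group $\langle x\rangle\cong\C_8$. By Example \ref{cyclic}, $R$ has characteristic $3$ or $6$, and in particular it is finite. Since $M$ is nonabelian and indecomposable, this contradicts Proposition \ref{two}.
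\end{example}

\section{Periodic groups}

The goal of this section is the following theorem.

\begin{theorem}\label{burnside}
If the unit group of a ring is periodic and satisfies a nontrivial law, then it is locally finite.
\end{theorem}

We will study the primitive quotients of the ring. Their units need not lift, so we use only units that come from square-zero elements of the ring itself. Extracting polynomial relations from such units is a standard technique in the theory of group identities; see \cite{GSV97, Liu00}. A bar denotes passage to the quotient.

\begin{proposition}\label{idempotent}
Let $R$ be an $\F_p$-algebra spanned by its units, with $R^\times$ periodic, and let $\bar R$ be a primitive quotient of $R$. Suppose that $a\in R$ satisfies $a^2=0$ and $\bar a\ne0$. Then there is an idempotent $e\in R$ with $\bar e\neq0,1$.
\end{proposition}
\begin{proof}
We first find a unit $w\in R$ such that
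\begin{equation}\label{both}
\bar a\bar w\bar a\neq0\quad\text{and}\quad\bar a\bar w^{-1}\bar a\neq0.
\end{equation}
Since $\bar R$ is prime and $R$ is spanned by units, there is a unit $u\in R$ with $\bar a\bar u\bar a\ne0$. As $u$ has finite order, there is a least $k\ge1$ with $\bar a\bar u^{-k}\bar a\ne0$. For $r_1,\dots,r_{k-1}\in R$, consider the unit
\[ w=u(1+ar_1a)u(1+ar_2a)\cdots u(1+ar_{k-1}a)u. \]
When $aw^{-1}a$ is expanded, every term other than $au^{-k}a$ contains a factor $au^{-i}a$ with $1\le i<k$. Hence $\bar a\bar w^{-1}\bar a=\bar a\bar u^{-k}\bar a\ne0$ for all choices of the $r_i$. On the other hand, $awa$ is an affine function of each $r_i$. Taking the alternating sum over all ways of setting some of the $r_i$ equal to zero isolates the term
\[ (aua)r_1(aua)\cdots r_{k-1}(aua). \]
By primeness this is nonzero in $\bar R$ for suitable $r_i$. So some choice gives $\bar a\bar w\bar a\neq0$, and \eqref{both} holds.

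Put $b=waw^{-1}$. Then $b^2=0$, while $\bar a\bar b\ne0$ and $\bar b\bar a\ne0$. Choose $s\in R$ so that $\beta=bsb$ satisfies $\bar a\bar\beta\bar a\neq0$. A primitive ring has no nonzero nil left ideal, so there is $r\in R$ such that $ra\beta a$ is not nilpotent in $\bar R$. Put $\alpha=ara$ and $x=\alpha\beta$. Since $(ra\beta a)^{j+1}=ra\beta x^ja$, the element $\bar x$ is not nilpotent.

Now $\alpha^2=\beta^2=0$, so $g=(1+\beta)(1+\alpha)$ is a unit, say of order $n$. Only alternating words survive in the expansion of $\alpha(g^n-1)\beta=0$. This equation therefore says that $x$ is a root of a monic polynomial of degree $n+1$ over $\F_p$. Hence some positive power $e$ of $x$ is idempotent. We have $\bar e\neq0$ because $\bar x$ is not nilpotent, and $\bar e\ne1$ because $ae=0$.
\end{proof}

For the next step we need a theorem of Jones (\cite{Jon74}), which implies that a given nontrivial law holds in only finitely many of the groups $\mathrm{PSL}_n(\F_q)$ with $n\geq 2$.

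\begin{proposition}\label{bounded}
Let $R$ be an $\F_p$-algebra whose unit group $G$ is periodic and satisfies a nontrivial law. Let $\bar R$ be a primitive quotient of $R$, and let $e\in R$ be an idempotent with $\bar e\ne0,1$. Then $\bar R\cong M_n(\F_q)$, where $n$ and $q$ are bounded in terms of the law.
\end{proposition}
\begin{proof}
Let $U$ be a faithful simple $\bar R$-module, regarded as a right vector space over its commuting division ring $D$. Both summands of $U=eU\oplus(1-e)U$ are nonzero. Given a finite $n$ with $2\le n\le\dim U$, choose independent vectors $v_1,\dots,v_n$, each lying in one of the summands, with both summands represented.

The elements $1+er(1-e)$ and $1+(1-e)re$ lie in $G$ for all $r\in R$. Suppose $v_i$ and $v_j$ lie in different summands and $\delta\in D$. By density, one of these units preserves the span of $v_1,\dots,v_n$ and acts on it as the elementary matrix $E_{ij}(\delta)$. Commutators of these matrices give the remaining elementary matrices. Thus the elementary group $E_n(D)$ is a quotient of a subgroup of $G$.

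Since $E_2(D)$ contains $\mathrm{diag}(\delta,\delta^{-1})$ for every $\delta\neq 0$, the group $D^\times$ is periodic. So $D$ is a field algebraic over $\F_p$. The law holds in $\mathrm{PSL}_n(\F_q)$ for every finite subfield $\F_q\subseteq D$ and every $n$ as above. Jones' theorem now bounds both $|D|$ and $\dim U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{burnside}]
Let $G=R^\times$, and suppose first that $R$ is an $\F_p$-algebra. We may assume that $R$ is spanned by $G$. Let $J$ be its Jacobson radical. Since $1+J$ is periodic, $\F_p+J$ is an algebraic algebra whose units satisfy a law. Every such algebra is locally finite by Liu's theorem (\cite{Liu00}), so the group $1+J$ is locally finite. We may therefore assume that $J=0$.

Let $\ia$ be the intersection of those primitive ideals that omit some square-zero element of $R$, with $\ia=R$ if there are none. By Propositions \ref{idempotent} and \ref{bounded}, the corresponding quotients are finite rings of bounded order. So the image of $G$ in $R/\ia$ embeds in a Cartesian power of a finite group, and is locally finite. A square-zero element of $\ia$ lies in every primitive ideal, and hence is zero. Thus $\F_p+\ia$ is reduced, and the kernel $G\cap(1+\ia)$ is abelian by Proposition \ref{reduced}. It follows that $G$ is locally finite.

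Now let $R$ be arbitrary, and write its torsion ideal as $T=\bigoplus_pT_p$. The group $G\cap(1+T)$ is the restricted direct product of the groups $N_p=G\cap(1+T_p)$. By Proposition \ref{char0}, it suffices to show that each $N_p$ is locally finite. The ideal $pT_p$ is locally nilpotent, so $1+pT_p$ is a periodic locally nilpotent group, and is locally finite. Adjoining an identity to $T_p/pT_p$ gives an $\F_p$-algebra with unit group
\[ \F_p^\times\times N_p/(1+pT_p). \]
This group is periodic, and it satisfies the law obtained from the given one by raising each variable to the power $p-1$. It is locally finite by the first case, and hence so is $N_p$.
\end{proof}

\section{Groups of exponent 4 and class 3}

Let $B=B_d$ be the free group of rank $d$ in the variety of groups of exponent dividing $4$ and class at most $3$. We will prove the following theorem.

\begin{theorem}\label{class3}
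The group $B_d$ is realizable if and only if $d\le3$.
\end{theorem}

We begin by recalling the structure of $B$. In any group of this variety, $\gamma_2/\gamma_3$ has exponent dividing $2$ (see Example \ref{class2}), and hence so does $\gamma_3$. The Hall--Petrescu formula for $(gh)^4$ then gives $(h,g)^2=1$, so $\gamma_2$ is elementary abelian. Thus $B$ is the quotient of a free group by its fourth Zassenhaus subgroup.

Let $V$ be the vector space over $\F_2$ with basis $x_1,\dots,x_d$, and let $T(V)$ be its tensor algebra. By \cite{Laz54}, $B$ is the group generated by the elements $1+x_i$ in $T(V)$ modulo terms of degree at least $4$. Write $\Phi$ for the Frattini subgroup of $B$ and $Z$ for $\gamma_3(B)$. The group $\Phi$ is abelian, and taking leading terms gives identifications
\[ B/\Phi=V,\qquad \Phi/Z=L_2\subseteq V^{\otimes2},\qquad Z=L_3=[L_2,V]\subseteq V^{\otimes3}. \]
Here $L_2$ is the space of symmetric tensors, with basis $x_i^2$ and $[x_i,x_j]$ for $i<j$. Squaring in $B$ induces $v\mapsto v^2$ on $V$, and group commutators induce brackets.

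The centralizer in $T(V)$ of a nonzero vector $v\in V$ is $\F_2[v]$. Consequently, for $g\in B\setminus\Phi$,
\begin{equation}\label{cent}
C_B(g)=\langle g\rangle Z,\qquad C_\Phi(g)=Z\cup g^2Z,\qquad C_{B/Z}(gZ)=\langle g\rangle\Phi/Z.
\end{equation}
For $d\ge2$ it follows that $Z$ is the center of $B$ and that $C_B(\Phi)=\Phi$.

\begin{proposition}
The groups $B_1$, $B_2$ and $B_3$ are realizable.
\end{proposition}
\begin{proof}
We have $B_1=\C_4$. For $d=2$, let $A$ be the quotient of $T(V)$ by $x_2x_1$ and all words of length $4$. For $d=3$, factor out $x_3x_2$ and $x_1x_3$ as well. In both cases $L_2$ maps isomorphically onto the degree $2$ part of $A$.

The space $L_3$ has a basis consisting of $[[x_i,x_j],x_i]$ and $[[x_i,x_j],x_j]$, where $(i,j)=(1,2)$ if $d=2$ and $(i,j)\in\{(1,2),(2,3),(3,1)\}$ if $d=3$, together with $[[x_1,x_2],x_3]$ and $[[x_2,x_3],x_1]$ if $d=3$. The images of these elements in $A$ are
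\[ x_i^2x_j,\qquad x_ix_j^2,\qquad x_1x_2x_3+x_3x_1x_2,\qquad x_1x_2x_3+x_2x_3x_1, \]
and they are linearly independent. Factor out a complement to their span in degree $3$. The resulting algebra has graded pieces $\F_2,V,L_2,L_3$. So $B$ embeds in its unit group, and the two groups have the same order.
\end{proof}

For the rest of the section, assume that $d\ge4$ and that $B=R^\times$, where $R$ is generated by $B$. Our plan is to show that the powers of the radical of $R$ follow the series $B\supset\Phi\supset Z$. We then obtain a contradiction from the identity
\begin{equation}\label{cyc}
[ab,c]+[bc,a]+[ca,b]=0,
\end{equation}
which holds in every ring.

\begin{proposition}
The ring $R$ is finite and local, with residue field $\F_2$.
\end{proposition}
\begin{proof}
If $R$ is infinite, then by Proposition \ref{char0} it maps to a domain of characteristic zero. The image of $B$ there has exponent dividing $4$ and a unique involution, so it is a subgroup of the quaternion group of order $8$. Hence $Z=\gamma_3(B)$ maps to $1$. This is impossible because the central unit $-1$ lies in $Z$. So $R$ is finite. The center of $B$ lies in $B'$, so $B$ has no nontrivial abelian direct factor. By Proposition \ref{two}, $R$ is a quotient of $(\Z/2^n)[B]$ for some $n$, and this group ring is local with residue field $\F_2$.
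\end{proof}

Let $J$ be the radical of $R$, so that $B=1+J$ and $2\in J$. Define subsets $\iz\subseteq\ik\subseteq J$ by
\[ Z=1+\iz,\qquad \Phi=1+\ik. \]
These are the centralizers in $J$ of $J$ and of $\ik$, respectively. So they are commutative subrings (without identity). We will twice use the fact that a nilpotent endomorphism of a group of order $2$ is zero.

\begin{proposition}\label{ideals}
The subrings $\iz$ and $\ik$ are ideals of $R$. For $y,u\in J$ we have $\iz[y,u]=0$, $[\ik,u]\subseteq\iz$ and $\ik[y,u]\subseteq\iz$.
\end{proposition}
\begin{proof}
Let $y\in J\setminus\ik$. By \eqref{cent}, $C_J(y)\cap\ik$ has index $2$ in $C_J(y)$, and both are subrings containing $\iz$. Hence $zy\in C_J(y)\cap\ik$ for all $z\in\iz$. That is,
\begin{equation}\label{zy}
1+zy\in Z\cup(1+y)^2Z.
\end{equation}

Suppose that $zJ\not\subseteq\iz$ for some $z\in\iz$. Replacing $z$ by a power, we may assume that $z^2J\subseteq\iz$. Since $J\setminus\ik$ generates $J$ additively, there is $y\notin\ik$ with $zy\notin\iz$. Put $g=1+y$. By \eqref{zy} we have $1+zy\in g^2Z$, so the centralizer of $1+zy$ in $B$ is $\langle g\rangle\Phi$. Choose $h=1+u$ outside this subgroup. Then $[y,zu]=[zy,u]\ne0$. So $zu\notin\iz$, and $1+zu\in h^2Z$ by \eqref{zy}. Moreover $y+u\notin\ik$, because $y+u$ does not commute with $zy\in\ik$. However, $y+u$ commutes with
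\[ (1+zy)(1+zu)=1+z(y+u)+z^2yu, \]
since $z^2yu$ is central. The leading term of this unit is $v^2+v'^2$, where $v,v'\in V$ are the classes of $g$ and $h$. These vectors are independent, so the tensor $v^2+v'^2$ has rank $2$ and is neither zero nor the square of a vector. This contradicts \eqref{cent}. Thus $\iz$ is an ideal, and $z[y,u]=[zy,u]=0$ for all $z\in\iz$ and $y,u\in J$.

The ring $R/\iz$ has unit group $B/Z$, in which $\Phi/Z$ is central. Hence $[\ik,J]\subseteq\iz$. For $y\in J\setminus\ik$, the centralizer of $y$ in $J/\iz$ is a subring containing $\ik/\iz$ with index $2$, by \eqref{cent}. So $\ik y\subseteq\ik$, and it follows that $\ik$ is an ideal. Finally, $k[y,u]=[ky,u]-[k,u]y\in\iz$ for $k\in\ik$.
\end{proof}

Next define the ideal
\[ \is=\{k\in\ik : kJ\subseteq\iz\}. \]
Since $[\ik,J]\subseteq\iz$, we also have $J\is\subseteq\iz$. The map $k\mapsto1+k$ identifies the additive group $\is/\iz$ with a subspace of $L_2$. For $k\in\is$ and $u\in J$ we have $u[k,u]=[uk,u]=0$ and $k[k,u]=[k,ku]=0$. Therefore
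\begin{equation}\label{comm}
(1+k,1+u)=1+(1+k)^{-1}(1+u)^{-1}[k,u]=1+[k,u].
\end{equation}
The product of any two such commutators $[k,u]$ is zero by Proposition \ref{ideals}. Thus \emph{an additive relation among the elements $[k,u]$, with $k\in\is$ and $u\in J$, gives the same relation among the corresponding brackets in $L_3$.}

\begin{proposition}\label{square}
We have $J^2=\ik$.
\end{proposition}
\begin{proof}
The group $\Phi$ is generated by the squares $1+2y+y^2$, and $2\in J$. So $\ik\subseteq J^2$.

For $k\in\is$, the map $g\mapsto(1+k,g)$ is a homomorphism from $B$ to $Z$. Applying it to $(1+y)(1+u)$ and using \eqref{comm} gives
\[ [k,y+u+yu]=[k,y]+[k,u]. \]
Hence $\is$ commutes with $J^2$. Suppose that $J^2\not\subseteq\ik$. Then $|\is/\iz|\le2$ by \eqref{cent}.

Let $S$ be the largest commutative quotient of $R$. Its unit group is an abelian quotient of $B$, so $|S|\le2\cdot4^d$. By Proposition \ref{ideals}, $\ik/\iz$ is an $S$-module, and its socle is $\is/\iz$. As this socle is simple, the Pontryagin dual of $\ik/\iz$ is a cyclic $S$-module by Nakayama's lemma. Therefore
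\[ 2^{d(d+1)/2}=|\ik/\iz|\le|S|\le2^{2d+1}, \]
which is false for $d\ge4$.
\end{proof}

In particular, $y\mapsto1+y$ identifies the additive group $J/\ik$ with $V$.

\begin{proposition}\label{cube}
We have $\is=\ik$.
\end{proposition}
\begin{proof}
If not, then by nilpotence there is $k\in\ik\setminus\is$ with $kJ\subseteq\is$. Then $k\ik=kJ^2\subseteq\iz$, so multiplication by $k$ induces a nonzero linear map $f\colon V\to L_2$. Apply \eqref{cyc} to $k,y,u$. The term $[yu,k]$ vanishes because $\ik$ is commutative, and $uk\equiv ku$ modulo $\iz$. So $[ky,u]+[ku,y]=0$, and hence
\[ [f(x_i),x_j]+[f(x_j),x_i]=0\quad\text{in }V^{\otimes3}. \]
Let $s\neq i$, and choose $j\notin\{i,s\}$. The coefficient of $x_sx_tx_j$ on the left is the coefficient of $x_sx_t$ in $f(x_i)$, which must therefore vanish. Since $f(x_i)$ is symmetric, we get $f(x_i)=\lambda_ix_i^2$ with $\lambda_i\in\F_2$, for every $i$. For $j\neq i$, the coefficient of $x_i^2x_j$ now gives $\lambda_i=0$. Thus $f=0$, a contradiction.
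\end{proof}

\begin{proof}[Proof of Theorem \ref{class3}]
It remains to derive a contradiction for $d\ge4$. By Propositions \ref{square} and \ref{cube}, multiplication in $J$ induces a bilinear map $\mu\colon V\times V\to L_2$. Since $(1+y,1+u)\equiv1+[y,u]$ modulo $\iz$, we have
\[ \mu(x_i,x_j)+\mu(x_j,x_i)=x_ix_j+x_jx_i. \]
For $i\neq j$, let $c_{ij}\in\F_2$ be the coefficient of $x_ix_j$ in the symmetric tensor $\mu(x_i,x_j)$. Then $c_{ij}+c_{ji}=1$. Next, \eqref{cyc} gives
\[ [\mu(x_i,x_j),x_l]+[\mu(x_j,x_l),x_i]+[\mu(x_l,x_i),x_j]=0. \]
For distinct $i,j,l$, the coefficient of $x_ix_jx_l$ shows that $c_{ij}=c_{jl}$. Hence
\[ c_{34}=c_{23}=c_{12}=c_{24}=c_{43}, \]
contradicting $c_{34}+c_{43}=1$.
\end{proof}

The last step explains the bound on the rank. The numbers $c_{ij}$ define a tournament in which every triangle is cyclic, and such a tournament has at most three vertices.

\section{Varieties}

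We now prove Theorem \ref{main}(3). By Examples \ref{abelian} and \ref{class2}, the listed varieties consist of realizable groups. It remains to prove the following theorem.

\begin{theorem}\label{varieties}
If every finitely generated group in a variety $\vV$ is realizable, then $\vV$ is $\vA_{2^am}$ with $0\le a\le4$, or $\vD\vee\vA_m$, where $m$ is a product of distinct Mersenne primes.
\end{theorem}

We first deal with groups that are not nilpotent.

\begin{proposition}\label{nilpotent}
A variety that contains a finite group that is not nilpotent also contains a finite group that is not realizable.
\end{proposition}
\begin{proof}
The variety contains a minimal non-nilpotent finite group. By Schmidt's description of these groups (see \cite[\S 9.1]{Rob96}), it contains a group $E=W\rtimes\C_q$, where $p\ne q$ are primes and $W$ is a faithful irreducible $\F_p[\C_q]$-module. Put $H=\C_q^3$. For each nontrivial homomorphism $\chi\colon H\to\C_q$, let $W_\chi$ be $W$ with $H$ acting through $\chi$. Set
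\[ U=\bigoplus_\chi W_\chi,\qquad G=U\rtimes H. \]
The group $G$ embeds in a direct power of $E$, so it lies in the variety. Its center is trivial, and $U$ is its largest nilpotent normal subgroup.

Suppose that $G=R^\times$, with $R$ generated by $G$. Then $-1=1$, so $R$ is a finite $\F_2$-algebra. If $J$ is its radical, then $1+J$ is a normal $2$-subgroup of $G$, and $G/(1+J)$ is a product of general linear groups over fields of characteristic $2$.

If $p$ is odd, then $J=0$. Since $G$ is solvable and has trivial center, it is a direct power of $\mathrm{GL}_2(\F_2)$. This forces $p=3$, $q=2$ and $|G|=6^3$. But then $|U|=3^7$, a contradiction.

If $p=2$, then $G/(1+J)$ has a normal Sylow $2$-subgroup. So $R/J$ is a product of fields $k_i$, and $U=1+J$. Thus $H\cong\prod k_i^\times$, where three of the factors have order $q$ and the others are trivial. Let $e_i\in R/J$ be the identity of $k_i$. The sections $(1+J^s)/(1+J^{s+1})\cong J^s/J^{s+1}$ of $U$ are direct sums of the pieces $e_i(J^s/J^{s+1})e_j$, and $k_l^\times$ centralizes such a piece whenever $l\neq i,j$. Hence every composition factor of the $H$-module $U$ is centralized by at least one of the three nontrivial factors. This fails for $W_\chi$ when $\chi$ is nontrivial on all three.
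\end{proof}

The next proposition consists of elementary facts about varieties of $2$-groups. We include the proofs for completeness.

\begin{proposition}\label{twovar}
Let $\vW$ be a nonabelian variety of locally finite $2$-groups. Then $\vD\subseteq\vW$. If $\vW\ne\vD$, then $\vW$ contains $B_4$ or the group $M$ of Example \ref{m16}.
\end{proposition}
\begin{proof}
Write a law of $\vW$ as $\prod y_i^{a_i}\prod_{i<j}(y_i,y_j)^{b_{ij}}$ modulo $\gamma_3$. Setting all other variables equal to $1$ shows that $y_i^{a_i}$ is a law. Hence $4\mid a_i$, since $\vW$ is nonabelian. If some $b_{ij}$ were odd, then setting all but two variables equal to $1$ would give $\gamma_2=\gamma_3$ in every $2$-generator group in $\vW$. These finite $2$-groups would then be abelian. So every $b_{ij}$ is even, and the law holds in $\vD$. Thus $\vD\subseteq\vW$.

Suppose that $\vW$ contains $\C_8=\langle c\rangle$. It also contains the dihedral group $\D_8=\langle r,s\rangle$, where $r$ is a rotation of order $4$ and $s$ is a reflection. The images of $cr$ and $s$ in $(\C_8\times\D_8)/\langle c^4r^2\rangle$ generate a copy of $M$.

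Otherwise $\vW$ has exponent $4$. If $\vW\ne\vD$, then its subvariety of groups of class at most $3$ contains a group of class exactly $3$. The free group of rank $4$ in this subvariety is $B_4/N$, where $N$ is fully invariant. Since $B_4/Z$ is free in $\vD$, we have $N\subseteq Z=L_3$, and $N$ is stable under all linear endomorphisms of $V$.

Suppose that $N\neq0$. Using coordinate projections and permuting the variables, we find a nonzero element $t\in N$ all of whose terms involve exactly $x_1,x_2$, or exactly $x_1,x_2,x_3$. In the first case we may assume that $t=[[x_1,x_2],x_1]+\lambda[[x_1,x_2],x_2]$. Substituting $x_1+x_3$ for $x_1$ and keeping the terms that involve all three variables gives $[[x_1,x_3],x_2]\in N$. In the second case, the Jacobi identity shows that $t$ is $[[x_1,x_2],x_3]$ up to a permutation of the variables. Either way the subvariety has class at most $2$, a contradiction. Hence $N$ is trivial and $B_4\in\vW$.
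\end{proof}

\begin{proof}[Proof of Theorem \ref{varieties}]
By Example \ref{cyclic}, $\vV$ does not contain $\C_{32}$, or $\C_{p^2}$ for an odd prime $p$, or $\C_p$ for an odd prime $p$ that is not a Mersenne prime. So $\vV$ has finite exponent $2^am$, with $a$ and $m$ as in the statement. By Theorem \ref{burnside}, the finitely generated groups in $\vV$ are finite. They are nilpotent by Proposition \ref{nilpotent}, and their Sylow subgroups of odd order are abelian by Proposition \ref{reduced}. Hence $\vV=\vW\vee\vA_m$, where $\vW$ is the variety of $2$-groups in $\vV$.

If $\vW$ is abelian, then $\vV=\vA_{2^am}$. If it is not, then $\vW=\vD$ by Proposition \ref{twovar}, because neither $M$ nor $B_4$ is realizable (Example \ref{m16} and Theorem \ref{class3}).
\end{proof}

\end{document}
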